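\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Equations derived from Ramanujan's system]{THE COMPLETE LIE ALGEBRAS OF EQUATIONS DERIVED FROM RAMANUJAN'S SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C14; 34M15; 11F11; 17B66.}
\keywords{symmetries; elimination; differential Galois group; quasimodular forms.}

\begin{abstract}
We determine the Lie point symmetries of every $2+1$ system, and the contact symmetries of every third-order equation, satisfied by algebraic functions of Ramanujan's $P,Q,R$. The dimensions which occur for $2+1$ systems are exactly $1,2,3,4,10$ and $\infty$. The classification rests on a rigidity theorem valid in every dimension. If a linear system has semisimple differential Galois group $G$, then any algebraically derived system which does not retain the base variable has only algebraic point symmetries, and all of them come from the Lie algebra of $G$.
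\end{abstract}

\maketitle

\section{Introduction}

Let $P,Q,R$ be the normalised Eisenstein series of weights $2,4,6$, and let a prime denote differentiation with respect to $t=\log q$. Ramanujan \cite{Ram} proved that
\begin{equation}\label{ram}
P'=\frac{P^2-Q}{12},\qquad Q'=\frac{PQ-R}{3},\qquad R'=\frac{PR-Q^2}{2}.
\end{equation}
Like every first-order system, (\ref{ram}) has infinitely many independent point symmetries. An elimination of variables selects some of them. Eliminating $Q$ and $R$ gives Chazy's equation, whose algebra is $sl(2)$ \cite{CO}. Halder, Seshadri, Sinuvasan and Leach \cite{HSSL} found the same algebra for the $2+1$ system (one equation of second order and one of first order) satisfied by $P$ and $Q$. They suggested that the algebra of a derived equation always reappears, at least as a subalgebra, in the original system and in every other derived system.

Opanasenko and Ferapontov \cite{OF} showed that the third-order equation of any modular form is invariant under $SL(2)$. This gives a lower bound for its algebra. Relations between symmetries and differential Galois groups have been obtained for linear equations \cite{OP} and for polynomial symmetries of linear systems \cite{BMW}. We know of no earlier upper bound which covers all nonlinear eliminations and all local analytic symmetries.

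Our objective is to prove such a bound and then to find the algebras exactly. There are three main results.
\begin{enumerate}
\item Theorem \ref{rigid} concerns any linear system with semisimple Galois group, any algebraic choice of new independent and dependent variables, and any amount of elimination. Unless the base variable is retained, no transcendental or hidden symmetry appears.
\item Theorem \ref{main} gives the algebra of the $2+1$ system for every pair of independent algebraic functions of $P,Q,R$. For example, eliminating $P$ instead of $R$ produces ten point symmetries, while the system for $(P+Q,R)$ has only one. The second example disproves the suggestion of \cite{HSSL} about other derived systems.
\item Theorem \ref{scalar} gives the contact algebra of the third-order equation for every nonconstant algebraic function of $P,Q,R$, and hence for every quasimodular form.
\end{enumerate}
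The last two results are proved for all Fuchsian groups of the first kind and genus zero.

Several ideas are borrowed. The passage from a linear equation to a system such as (\ref{ram}) goes back to Jacobi and Halphen; see \cite{Oh}. The use of the reciprocal Lie algebra is in the spirit of \cite{Mal,BC}. Our proof of finite-dimensionality adapts the Segre chains of CR geometry \cite{BER,Mer}. At one point we use the strong minimality theorem of Casale, Freitag and Nagloo \cite{CFN}.

Section 2 contains the general symmetry analysis. Section 3 treats the $2+1$ systems and Section 4 the third-order equations. In Section 5 we apply the results to the systems of Ramanujan and Ramamani. As in \cite{HSSL}, we use Mubarakzyanov's labels: $A_1$ is the one-dimensional algebra, $A_{2,1}$ the nonabelian two-dimensional algebra and $A_{3,8}=sl(2)$, all taken over $\C$.

\section{Symmetry Analysis}

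Let $G$ be a connected, simply connected, semisimple complex matrix group with Lie algebra $\g$. Consider the system
\begin{equation}\label{lin}
\frac{dh}{dj}=A(j)h,\qquad h\in G,\quad A\in\g\otimes\C(j),
\end{equation}
and assume that its differential Galois group is $G$. A bar over a field denotes algebraic closure. The assumption means that a local solution $\Psi(j)\in G$ is \emph{generic} over $\overline{\C(j)}$: linearly independent regular functions on $G$, evaluated at $\Psi$, remain linearly independent over $\overline{\C(j)}$ \cite[Chapter 1]{PS}.

Let $\LL$ be the algebraic closure of the function field of $M=\C\times G$. Functions and vector fields defined over $\LL$ are called algebraic. We work on a small open set of $M$, shrunk when necessary so that the finitely many algebraic functions in use are holomorphic. Symmetries are holomorphic on this set and are not assumed to be algebraic. The matrix $g=\Psi^{-1}h$ is a complete set of first integrals, and the form $g^{-1}dg=h^{-1}(dh-Ah\,dj)$ is algebraic.

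\begin{lemma}\label{generic}
\textup{(a)} Let $j,z_1,\dots,z_N$ be a transcendence basis of $\LL$. On a generic curve $z=\mathrm{const}$, the matrix $g$ is generic over $\overline{\C(j)}$. In particular $g$ is generic over $\LL$.

\textup{(b)} Every algebraic first integral of \textup{(\ref{lin})} is constant.
\end{lemma}

\begin{proof}
On such a curve $h$ is algebraic in $j$, so $g$ is a translate of $\Psi^{-1}$ by a point of $G$ over $\overline{\C(j)}$. A nontrivial relation over $\LL$ would restrict to a nontrivial relation on a generic curve. This proves (a).

An algebraic first integral satisfies $f(j,h)=f(j_0,\Psi(j_0)g)$ for a generic fixed $j_0$. It is therefore algebraic over $\C(g)$. If it were not constant, its minimal polynomial would give a nontrivial relation for $g$ over $\LL$.
\end{proof}

Choose algebraically independent elements $t,u_1,\dots,u_m$ of $\LL$, with $m\ge1$, as new independent and dependent variables. By Lemma \ref{generic}(b), $(t,g)$ are local coordinates. In these coordinates put $X=\partial/\partial t$, and write $f'=Xf$. Identify $\g$ with the left-invariant vector fields in $g$, and let $\g^\vee$ be the reciprocal algebra of right-invariant fields. The field $X$ and a basis of $\g$ are dual to the coframe $(dt,g^{-1}dg)$, so they are algebraic. The fields of $\g^\vee$ commute with $X$ and with $\g$.

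\begin{lemma}\label{split}
Let $v_1,\dots,v_d\in\LL^m$ be linearly independent over $\C$. The matrix with columns $(v_i,v_i',v_i'',\dots)$ has rank $d$. Consequently, if $\chi=\sum f_iv_i$ and $Xf_i=0$, each $f_i$ is an $\LL$-linear combination of the components of $\chi,\chi',\chi'',\dots$.
\end{lemma}

\begin{proof}
The $\LL$-linear relations among the columns are stable under $X$. A relation of minimal support, with one coefficient equal to $1$, therefore has zero derivative. Its coefficients are constant by Lemma \ref{generic}(b), a contradiction. For the last statement, differentiate $\chi=\sum f_iv_i$ repeatedly and invert a nonzero minor.
\end{proof}

Let $\g_0=\{Z\in\g:Zu=0\}$. This is a proper subalgebra, because $u$ is not a function of $t$. Let $Z_1,\dots,Z_d$ span a complement. By Lemma \ref{split} the curves $t\mapsto u(t,g)$ depend on exactly $d$ parameters. They form the general solution of a system of total order $d$, which we call the \emph{derived system}. The $Z_iu$ are a basis of solutions of its linearisation. Hence $\Gamma=\xi(t,u)\partial_t+\phi(t,u)\cdot\partial_u$ is a point symmetry if and only if
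\begin{equation}\label{det}
\phi-\xi u'=\sum_{i=1}^d f_i\,Z_iu,\qquad Xf_i=0,
\end{equation}
for some functions $f_i$. Equivalently, $\Gamma$ is the projection of
\[
\widetilde\Gamma=\xi X+\sum f_iZ_i ,
\]
which is a symmetry of (\ref{lin}). This familiar lifting is the valid part of the suggestion in \cite{HSSL}. We denote the algebra of point symmetries of the derived system by $\s$.

An algebraic vector field $V$ with $Vt=0$ can be written as $V=\sum\nu_\alpha Y_\alpha$, where $Y_\alpha\in\g$ and the $\nu_\alpha\in\LL$ are linearly independent over $\C$. Let $\Pi(V)$ be the span of the $Y_\alpha$. By Lemma \ref{split}, the fields $(\ad X)^rV$, $r\ge0$, span $\LL\otimes\Pi(V)$.

\begin{proposition}\label{finite}
Suppose that some algebraic $V$ satisfies $Vt=Vu=0$ and that $\Pi(V)$ generates $\g$. Then $\Gamma\mapsto f=(f_1,\dots,f_d)$ identifies $\s$ with a finite-dimensional $\g^\vee$-module. The $f_i$ are regular functions of $g\in G$, and $\xi$ and the components of $\phi$ lie in $\LL[g]$.
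\end{proposition}

\begin{proof}
Some component of $u'$ is transcendental over $\C(t,u)$. Otherwise $V$ would annihilate all derivatives of $u$, and so would every $(\ad X)^rV$. This would give $\Pi(V)\subset\g_0$, which is impossible.

Apply to (\ref{det}) an algebraic vector field which annihilates $t$ and $u$ but not that component. This expresses $\xi$, and then $\phi$, as linear differential expressions in $f$ over $\LL$. Conversely, Lemma \ref{split} expresses $f$ in the same way through $(\xi,\phi)$. Let $c$ bound the orders of all these expressions.

We may assume that $X$, $V$ and their brackets span every tangent space. Since $Xf=0$, the order of vanishing of $f$ is constant along a trajectory of $X$. Since $V\xi=V\phi=0$, it drops by at most $2c$ along a trajectory of $V$. No submanifold of positive codimension is everywhere tangent to both $X$ and $V$. Thus, starting from a point and raising the dimension by one at each step, we reach an open set with $\dim M$ successive arcs of trajectories. If $f$ vanishes at the starting point to order greater than $2c\dim M$, it vanishes on this open set. Therefore $\dim\s<\infty$.

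The determining equations for $f$ are $Xf=0$ together with the conditions that the expressions for $\xi$ and $\phi$ be constant on the fibres of $(t,u)$. Using $Xf=0$ and $[X,\g]=0$, write each of these conditions as
\[
\sum_\beta v_\beta\,D_\beta f=0 .
\]
Here the $v_\beta\in\LL$ are linearly independent over $\C$, and the $D_\beta$ are operators with constant coefficients in the fields of $\g$. Each $D_\beta f$ is a first integral, so by Lemma \ref{split} the condition splits into the equations $D_\beta f=0$. These are invariant under $\g^\vee$. Hence $\s$ is a $\g^\vee$-module.

The components $f_i$ now span a finite-dimensional $\g^\vee$-stable space of functions on an open subset of $G$. They are therefore matrix coefficients of a finite-dimensional representation of $\g$. As $G$ is semisimple and simply connected, they are regular on $G$. Finally, algebraic vector fields preserve $\LL[g]$, which gives the assertion about $\xi$ and $\phi$.
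\end{proof}

\begin{theorem}\label{rigid}
Suppose that $j$ is not algebraic over $\C(t,u)$. Then every local point symmetry of the derived system is algebraic, and is the projection of $\xi X+Z$ for some $Z\in\g$. The map $\Gamma\mapsto Z$ embeds $\s$ in $\mathfrak n(\g_0)/\g_0$, where $\mathfrak n(\g_0)$ is the normaliser of $\g_0$ in $\g$.
\end{theorem}

\begin{proof}
Complete $j,t,u$ to a transcendence basis $(j,z)$ of $\LL$, and let $V=\partial/\partial j$ in these coordinates. Suppose that $\Pi(V)$ generates a proper subalgebra $\mathfrak h$. Along a trajectory of $V$ we have $g^{-1}dg/dj\in\mathfrak h$, so $g$ stays in a coset of the corresponding connected subgroup. This subgroup is not Zariski dense. Indeed, density would make $\mathfrak h$ an ideal, and every proper ideal of $\g$ belongs to a proper algebraic subgroup. We have contradicted Lemma \ref{generic}(a), so Proposition \ref{finite} applies.

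Expand $\xi$ and $\phi$, with coefficients in $\LL$, in a basis of $\C[G]$ containing $1$. Both are constant along the trajectories of $V$. By Lemma \ref{generic}(a) only the coefficient of $1$ can be nonzero. Thus $\xi$ and $\phi$ are algebraic. The $f_i$ are then algebraic first integrals, hence constants, and $\widetilde\Gamma=\xi X+Z$ with $Z\in\g$.

If $Y\in\g_0$, then $Y\xi=Y\phi=0$. Hence $[Y,Z]=[Y,\widetilde\Gamma]$ annihilates $u$, and $Z$ normalises $\g_0$. Brackets of the fields $\widetilde\Gamma$ agree modulo $X$ with those of the $Z$. The resulting homomorphism is injective because $f$ determines $\Gamma$.
\end{proof}

Semisimplicity cannot be omitted. The system $dh_1/dj=h_1$, $dh_2/dj=\sqrt2\,h_2$ has a torus as Galois group. With $t=h_1$ and $u=h_2$ it gives a first-order equation, whose algebra is infinite-dimensional. The next section shows that the condition on $j$ cannot be omitted either.

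\section{Lie Algebras of the Systems of $2+1$ Equations}

Let $\rho\in\C(j)$ be such that the Schwarzian equation $\{j,t\}+\rho(j)j'^2=0$ is satisfied by a Hauptmodul of a Fuchsian group of the first kind and genus zero. Write this equation as
\begin{equation}\label{sys}
j'=x,\qquad x'=xy,\qquad y'=\tfrac12y^2-\rho(j)x^2 .
\end{equation}
We show in Section 5 that (\ref{ram}) has this form. Put $\K=\overline{\C(j,x,y)}$ and
\[
E=x\partial_j+xy\partial_x+(\tfrac12y^2-\rho x^2)\partial_y,\qquad H=x\partial_x+y\partial_y,\qquad F=\partial_y .
\]
Then $[H,E]=E$, $[H,F]=-F$ and $[F,E]=H$. In the coordinates $(t,j,x,y)$ we have $X=\partial_t+E$.

Along the solutions of (\ref{sys}),
\[
h=x^{-1/2}\begin{pmatrix}x&-tx\\-y/2&1+ty/2\end{pmatrix}
\quad\text{satisfies}\quad
\frac{dh}{dj}=\begin{pmatrix}0&-1\\ \rho/2&0\end{pmatrix}h .
\]
The projective monodromy is the Fuchsian group, which is Zariski dense. Thus Section 2 applies with $G=SL(2,\C)$ and $\LL=\overline{\K(t)}$.

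Let $\psi_1,\psi_2$ solve $2\psi_{jj}+\rho\psi=0$ with $\psi_2\psi_{1,j}-\psi_1\psi_{2,j}=1$. Put $\ell_i=x^{-1/2}\psi_i$ and $a_i=\ell_i'$. The rows of $g$ are $(a_i,\ell_i-ta_i)$, and for either index
\begin{equation}\label{act}
E\ell=a,\quad H\ell=-\tfrac12\ell,\quad F\ell=0,\qquad Ea=0,\quad Ha=\tfrac12a,\quad Fa=-\tfrac12\ell .
\end{equation}
It follows that $\g$ has the basis
\[
Z_1=E,\qquad Z_2=H+tE,\qquad Z_3=F+tH+\tfrac12t^2E .
\]
Modulo $X$ and constant factors, these are the M\"obius symmetries
\begin{equation}\label{gammas}
\Gamma_1=\partial_t,\qquad \Gamma_2=t\partial_t-H,\qquad \Gamma_3=t^2\partial_t-2tH-2F .
\end{equation}

Let $u,v\in\K$ be algebraically independent, and put $k=\overline{\C(u,v)}$. Since $u'\neq0$, the functions $Z_1u,Z_2u,Z_3u$ have degrees $0,1,2$ in $t$. Hence $\g_0=0$, and the system derived for $(t;u,v)$ has total order three. After interchanging $u$ and $v$ if necessary, it is a $2+1$ system
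\begin{equation}\label{21}
u'=\Phi_1(u,v,v'),\qquad v''=\Phi_2(u,v,v').
\end{equation}

\begin{theorem}\label{main}
The algebra $\s$ of point symmetries of \textup{(\ref{21})} is as follows.
\begin{enumerate}
\item[(i)] If $k=\overline{\C(j,y/x)}$, the system is point-equivalent to $I'=0$, $\sigma''=0$, and $\s$ is infinite-dimensional.
\item[(ii)] If $k=\overline{\C(j,x)}$, then $\s\cong sp(4)$.
\item[(iii)] If $k=\overline{\C(j,(y+c)/x)}$ with $c\in\C\setminus\{0\}$, then $\s\cong A_{3,8}\oplus A_1$.
\end{enumerate}
For every other $k$:
\begin{enumerate}
\item[(iv)] $\s=\langle\Gamma_1,\Gamma_2,\Gamma_3\rangle\cong A_{3,8}$ if $Hk\subset k$ and $Fk\subset k$;
\item[(v)] $\s=\langle\Gamma_1,\Gamma_2\rangle\cong A_{2,1}$ if $Hk\subset k$ and $Fk\not\subset k$;
\item[(vi)] $\s=\langle\Gamma_1\rangle\cong A_1$ if $Hk\not\subset k$.
\end{enumerate}
\end{theorem}

We need the theorem of \cite[Section 2.3]{CFN} that the Schwarzian equation of such a Hauptmodul is strongly minimal. This means that for every differential field $\mathcal F\supset\C$ and every solution $j$, the field $\mathcal F\langle j\rangle$ has transcendence degree $0$ or $3$ over $\mathcal F$.

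\begin{lemma}\label{eta}
If $0\ne\eta\in k$, neither $H+\eta E$ nor $F+\eta E$ maps $k$ into itself.
\end{lemma}

\begin{proof}
Otherwise $k$ is stable under some $W=E+\beta H+\gamma F$ with $\beta,\gamma\in k$. Let $S_W$ denote the Schwarzian derivative formed with $W$. From $Wj=x$ and $Wx=x(y+\beta)$ we obtain
\[
S_W(j)+\rho(j)(Wj)^2=\kappa,\qquad \kappa=\gamma+W\beta-\tfrac12\beta^2\in k .
\]
Adjoin indeterminates $\theta,\theta_1,\theta_2$ and extend $W$ by
\[
W\theta=\theta_1,\qquad W\theta_1=\theta_2,\qquad W\theta_2=\tfrac32\theta_2^2/\theta_1+\kappa\theta_1 ,
\]
so that $S_W(\theta)=\kappa$. For $\delta=\theta_1^{-1}W$ the chain rule gives $S_\delta(j)+\rho(j)(\delta j)^2=0$. The field $\mathcal F=k(\theta,\theta_1,\theta_2)$ is stable under $\delta$, and $\mathcal F\langle j\rangle=\mathcal F(j,x,y)$ has transcendence degree $1$ over it. This contradicts strong minimality.
\end{proof}

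\begin{proof}[Proof of Theorem \ref{main}]
Let $V=\alpha E+\beta H+\gamma F\neq0$, with coefficients in $\K$, annihilate $k$. It is unique up to a factor. The field $[E,V]$ is not proportional to $V$, since otherwise $u',v'\in k$ and the total order would be two. We identify a symmetry with the field $Y=\sum f_iZ_i$ on $G$; this respects brackets. The condition that $\xi X+Y$ be projectable is that $[\xi X+Y,V]$ be proportional to $V$. Note that $Z_1\in\s$. Cases (i), (ii), (iii) are those in which $V$ is proportional to $H$, $F$, $F+c^{-1}H$ respectively.

\smallskip
\emph{Step 1: $V=H$ or $V=F$.}
By (\ref{act}), $H$ annihilates $I=a_1/a_2$ and $\sigma=a_2\ell_2$. These functions are independent and satisfy $I'=0$, $\sigma''=0$. Every field $\omega(I)\partial_I$ is a symmetry, which proves (i).

If $V=F$, use the variables $\tau=\psi_1/\psi_2$ and $\tau'=\ell_2^{-2}$. Then $\s$ is the contact algebra of the Kummer--Schwarz equation $\{\tau,t\}=0$, which is classical. Explicitly, the solutions of the linearised equation are $\tau'$ times the polynomials of degree at most two in $t$. Hence the ten functions
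\begin{equation}\label{ten}
\tau'\cdot(\text{a quadratic monomial in }1,\ t,\ \ell_1,\ \ell_2),
\end{equation}
which depend only on $(t,\tau,\tau')$, are characteristics of contact symmetries. By Lie's theorem a third-order equation has at most ten independent contact symmetries, and the algebra is $sp(4)$ when this number is attained; see \cite{Ol}. This proves (ii).

\smallskip
\emph{Step 2: symmetries outside $\g$.}
If $\alpha\ne0$, then $j\notin k$ and Theorem \ref{rigid} gives $\s\subset\g$. There remains $V=F+\lambda H$ with $0\ne\lambda\in\K$. In this case
\[
V=Z_3+(\lambda-t)Z_2+(\tfrac12t^2-\lambda t)Z_1 ,
\]
so $\Pi(V)=\g$ and Proposition \ref{finite} applies.

The $\g^\vee$-invariant part of $\s$ is $\s\cap\g$. For $n\ge1$ let $\s_n$ be the space of highest weight vectors of weight $n$. Their components $f_i$ are forms of degree $n$ in the first row of $g$. Thus $\s_n\subset\mathrm{Sym}^n\C^2\otimes\g$, and $\ad Z_1$ acts nilpotently on $\s_n$.

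Suppose that $\s_n\ne0$, and choose $0\neq Y\in\s_n$ commuting with $Z_1=E$. Since $Y$ also commutes with $X$, it commutes with $\partial_t$. Evaluating its components at $t=0$, we find
\[
Y=pE+p_1H+p_2F ,
\]
where $p,p_1,p_2$ are forms of degree $n$ in $a=a_1$ and $\ell=\ell_1$ with constant coefficients. The equation $[E,Y]=0$ gives $p_1=Ep$, $p_2=E^2p$ and $E^3p=0$. Hence $p\neq0$, and $p$ has degree at most two in $\ell$. We have
\[
[E,V]=-\lambda E+(\lambda'-1)H,\quad [H,V]=(H\lambda)H-F,\quad [F,V]=(F\lambda)H+\lambda F .
\]
With $\eta=p+\xi$, the projectability of $\xi X+Y$ becomes
\begin{gather}
V\eta=Vp,\qquad \lambda\eta=-Vp,\label{c1}\\
(\lambda'-1)\eta+p_1H\lambda+p_2F\lambda-Vp_1+\lambda(p_1-\lambda p_2+Vp_2)=0 .\label{c2}
\end{gather}
Eliminating $\eta$ from (\ref{c1}) and using $FH=HF+F$, we obtain
\begin{equation}\label{c3}
\lambda^2H(H+1)p+\Big(2\lambda(H+1)-\frac{V\lambda}{\lambda}\Big)Fp+F^2p=0 .
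\end{equation}

By Lemma \ref{generic}(a), $a$ and $\ell$ are algebraically independent over $\K$, so we may compare coefficients. The operator $H$ multiplies $\ell^ma^{n-m}$ by $\frac n2-m$, and $F$ sends it to $-\frac12(n-m)\ell^{m+1}a^{n-m-1}$. Let $m_0$ and $m_1\le2$ be the least and greatest exponents of $\ell$ in $p$. The coefficients of $\ell^{m_0}$ and $\ell^{m_1+2}$ in (\ref{c3}) give
\[
(n-2m_0)(n-2m_0+2)=0,\qquad (n-m_1)(n-m_1-1)=0 .
\]
Thus $n$ is even and $n\le3$. Hence $n=2$ and $m_0\ge1$, so that
\[
p=c_1a\ell+\tfrac12c_2\ell^2,\quad p_1=c_1a^2+c_2a\ell,\quad p_2=c_2a^2,\quad \eta=\tfrac12(c_1/\lambda+c_2)\ell^2 .
\]
The coefficients of $a^2$, $a\ell$ and $\ell^2$ in (\ref{c2}) give
\[
c_1H\lambda+c_2F\lambda=0,\qquad c_2H\lambda+c_1=0,\qquad (c_1/\lambda+c_2)(\lambda'-1)+c_2=0 .
\]
Since $p\ne0$, the second equation forces $c_2\ne0$, and we take $c_2=1$. Then $H\lambda=-c_1$ and $F\lambda=c_1^2$ are constants. The relation $[H,F]=-F$ now gives $c_1=0$, and the third equation gives $\lambda'=0$. Therefore $\lambda$ is constant, and $Y$ is unique up to a factor.

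We conclude that $\s\subset\g$ except in case (iii). In that case $\g^\vee$ commutes with $V$ and annihilates $t$, so $\g^\vee\subset\s$. Its highest weight vector $N$ spans the kernel of $\ad Z_1$ on $\s_2$. As $N$ is $\g$-invariant, it is not in the image of $\ad Z_1$ on the completely reducible module $\mathrm{Sym}^2\C^2\otimes\g$. Hence $\s_2=\C N$ and $\s=\g^\vee\oplus(\s\cap\g)$.

\smallskip
\emph{Step 3: symmetries inside $\g$.}
The algebra $\s\cap\g$ contains $Z_1$, so it is $\langle Z_1\rangle$, $\langle Z_1,Z_2\rangle$ or $\g$. Suppose that $Z_2\in\s$, and write
\[
\xi X+Z_2=\xi\partial_t+H+\eta E,\qquad \eta=t+\xi .
\]
Projectability says that $V\eta=0$ and that $[H,V]+\eta[E,V]$ is proportional to $V$. Since $[E,V]$ is not proportional to $V$, we have $\eta\in\K$. Hence $\eta\in k$ and $H+\eta E$ preserves $k$. Lemma \ref{eta} gives $\eta=0$. Thus $Hk\subset k$, and the symmetry is $-\Gamma_2$.

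Suppose that also $Z_3\in\s$, and write $\xi X+Z_3=\xi\partial_t+F+tH+\eta E$. We already know that $[H,V]$ is proportional to $V$. The same argument therefore shows that $\eta\in k$ and that $F+\eta E$ preserves $k$. Again $\eta=0$, so $Fk\subset k$ and the symmetry is $-\frac12\Gamma_3$.

Conversely, these inclusions make $\Gamma_2$ and $\Gamma_3$ projectable. This proves (iv)--(vi). In case (iii) we have $H((y+c)/x)=-c/x\notin k$, so $\s=\g^\vee\oplus\langle Z_1\rangle$.
\end{proof}

\section{Lie Algebras of the Third-Order Equations}

Let $u\in\K$ be nonconstant. The Wronskian of $Z_1u,Z_2u,Z_3u$ is nonzero, so $u,u',u''$ are algebraically independent. Thus $u$ satisfies an equation
\begin{equation}\label{third}
u'''=\Phi(u,u',u'')
\end{equation}
with $\Phi$ algebraic, and no algebraic equation of lower order.

\begin{theorem}\label{scalar}
If $u$ is an algebraic function of $j$, the contact algebra of \textup{(\ref{third})} is $sp(4)$ and its point algebra is $A_{3,8}\oplus A_{3,8}$. Otherwise every contact symmetry is a fibre-preserving point symmetry, and the algebra is:
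\begin{enumerate}
\item[(i)] $\langle\Gamma_1,\Gamma_2,\Gamma_3\rangle$ if $u$ is an algebraic function of $x\,m(j)$ or of $y+x\,m(j)$, for some algebraic function $m$;
\item[(ii)] $\langle\Gamma_1,\Gamma_2\rangle$ if \textup{(i)} fails and $Hu$ is algebraic over $\C(u)$;
\item[(iii)] $\langle\Gamma_1\rangle$ in all remaining cases.
\end{enumerate}
\end{theorem}

\begin{proof}
The contact symmetries of (\ref{third}) are the point symmetries of the system for $(u,u')$. We apply Theorem \ref{main} with $k=\overline{\C(u,u')}$, using
\begin{equation}\label{comm}
Hu'=(Hu)'+u',\qquad Fu'=(Fu)'+Hu .
\end{equation}
The case $V=H$ is impossible, since $Hu=0$ gives $Hu'=u'\ne0$. Suppose that $V=F+\lambda H$ with $\lambda\in\C$. Then $u$ is annihilated by $V$, by $[V,E]=H+\lambda E$, and by their bracket $V+\lambda^2E$. Hence $\lambda=0$ and $Fu=Hu=0$, so $u$ is a function of $j$. Conversely, such a function falls under Theorem \ref{main}(ii). Its point symmetries are given by the six characteristics (\ref{ten}) which are affine in $\tau'$. They are the M\"obius fields in $t$ and in $\tau$.

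Every other $u$ falls under (iv)--(vi) of Theorem \ref{main}. If $Hk\subset k$, then $Hu$ is a function of $(u,u')$, and by (\ref{comm}) its derivative does not involve $u''$. Thus $Hu\in\overline{\C(u)}$. The converse also follows from (\ref{comm}). When these conditions hold, the same argument shows that $Fk\subset k$ if and only if $Fu\in\overline{\C(u)}$. In particular all the symmetries are fibre-preserving point symmetries.

It remains to identify the $u$ for which $Hu,Fu\in\overline{\C(u)}$. The functions in (i) have this property. Conversely, suppose first that $Fu=0$. Then $x$ is an algebraic function of $(j,u)$, and $\partial_u\log x=1/Hu$ depends only on $u$. Thus $x$ is a product of algebraic functions of $u$ and of $j$, and $u$ is a function of some $x\,m(j)$.

If $Fu\ne0$, put $w=Hu/Fu\in\overline{\C(u)}$. The field $H-wF$ annihilates $u$ and $Fu$. Hence so far as $u$ is concerned its bracket with $F$ vanishes, that is, $0=[F,H-wF]u=(1-Fw)Fu$. This gives $Fw=1$ and $Hw=wFw=w$. Therefore $w=y+x\,m(j)$, and $u$ is an algebraic function of $w$.
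\end{proof}

\section{The Systems of Ramanujan and Ramamani}

System (\ref{ram}) takes the form (\ref{sys}) in the variables
\[
j=\frac{Q^3}{Q^3-R^2},\qquad x=-\frac{jR}{Q},\qquad y=\frac P6-\frac{2R}{3Q}-\frac{Q^2}{2R},
\]
with $\rho=(36j^2-41j+32)/(72j^2(j-1)^2)$. Thus $\K=\overline{\C(P,Q,R)}$ and
\[
H=P\partial_P+2Q\partial_Q+3R\partial_R,\qquad F=6\partial_P .
\]
Theorem \ref{main} gives the following table, in which all six cases occur.
\[
\begin{array}{l|l|c}
(u,v)&\s&\dim\s\\ \hline
(Q/P^2,\ R/P^3)&\text{case (i)}&\infty\\
(Q,\ R)&sp(4)&10\\
(Q^3/R^2,\ (P+1)Q/R)&A_{3,8}\oplus A_1&4\\
(P,\ Q)\ \text{ or }\ (P,\ R)&A_{3,8}&3\\
(PQ,\ R)&A_{2,1}&2\\
(P+Q,\ R)&A_1&1
\end{array}
\]
The second row is the polynomial system
\[
2QR'-3RQ'=R^2-Q^3,\qquad 36QQ''-45Q'^2=5(Q^3-R^2).
\]
Seven of its ten generators (\ref{ten}) involve the hypergeometric functions $\psi_i(j)$.

\begin{corollary}
Let $u\neq0$ be a holomorphic quasimodular form of weight $w>0$ on a subgroup of finite index in $SL(2,\mathbb Z)$. The contact algebra of its third-order equation is $A_{3,8}$ if $u$ is modular, or if $w$ is even and $u=c(P+\mu)^{w/2}$ with $c\in\C$ and $\mu$ a modular form of weight two, possibly zero. In every other case it is $A_{2,1}$.
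\end{corollary}

\begin{proof}
The form $u$ is a polynomial in $P$ whose coefficients are modular forms \cite{Za}. These coefficients are homogeneous algebraic functions of $Q$ and $R$. So $u\in\K$ and $Hu=\frac w2u\neq0$, and we are in case (i) or (ii) of Theorem \ref{scalar}.

In case (i), either $u$ does not involve $P$, or it is a function of $P+\mu$ with $\mu\in\overline{\C(Q,R)}$ of weight two. In the latter event homogeneity gives $u=c(P+\mu)^{w/2}$. As $u$ is a polynomial in $P$, the number $w/2$ is an integer, and $\mu$ is a constant multiple of the coefficient of $P^{w/2-1}$. Thus $\mu$ is a modular form. The converse follows directly from Theorem \ref{scalar}(i).
\end{proof}

In particular, for modular forms of positive weight the symmetries found in \cite{OF} are all the contact symmetries. The equation of $Q'$, on the other hand, has exactly two.

Theorem \ref{rigid} also explains the reductions of order in \cite{HSSL}. The reduction of Chazy's equation by $\Gamma_1$ uses the variables $(P,P')$, and that by $\Gamma_2$ uses $(tP,t^2P')$. Neither pair determines $j$. The quotients $\mathfrak n(\g_0)/\g_0$ have dimensions $1$ and $0$, which are the numbers of symmetries found there.

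Finally, Ramamani's system of level two \cite{Rm,ACH,OF} is
\begin{equation}\label{rm}
\mathcal P'=\tfrac14(\mathcal P^2-\mathcal Q),\qquad \mathcal T'=\tfrac12(\mathcal P\mathcal T-\mathcal Q),\qquad \mathcal Q'=(\mathcal P-\mathcal T)\mathcal Q .
\end{equation}
It takes the form (\ref{sys}), for the triangle group $(2,\infty,\infty)$, with
\[
j=\frac{\mathcal Q}{\mathcal T^2},\quad x=j(j-1)\mathcal T,\quad y=\frac{\mathcal P+(3j-2)\mathcal T}{2},\quad \rho=\frac{3j^2-3j+4}{8j^2(j-1)^2}.
\]
Here $H=\mathcal P\partial_{\mathcal P}+\mathcal T\partial_{\mathcal T}+2\mathcal Q\partial_{\mathcal Q}$ and $F=2\partial_{\mathcal P}$. The systems for $(\mathcal P,\mathcal T)$ and $(\mathcal P,\mathcal Q)$, and the third-order equations for $\mathcal P$, $\mathcal T$ and $\mathcal Q$, therefore have exactly the algebra $A_{3,8}$. The system for $(\mathcal T,\mathcal Q)$ has $sp(4)$.

The algebra $A_1$ reported in \cite{HSSL} refers to a different system, in which the first equation of (\ref{rm}) has $\mathcal T$ in place of $\mathcal Q$. The series $\mathcal P=1+8q+\cdots$, $\mathcal T=1+24q+\cdots$ and $\mathcal Q=1-16q+\cdots$ do not satisfy that version.

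\section{Conclusion}

The algebra of a derived equation depends on the elimination, and for semisimple Galois groups it is controlled by whether the base variable $j$ survives. If $j$ is eliminated, all point symmetries come from the Lie algebra of the Galois group, whatever the dimension of the system and the choice of independent variable. For Ramanujan's system we have also settled the cases in which $j$ survives, for all $2+1$ systems and third-order equations in algebraic functions of $P,Q,R$ with time $t$. We have not classified the derived systems which retain $j$ and also change the independent variable or depend explicitly on $t$.

\end{document}
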